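\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pf}{\noindent{\it Proof:\quad}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Failure of Semi-Regularity over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A system of polynomial equations over $\F_q$ is semi-regular if its leading
forms have the expected Hilbert series modulo the $q$-th powers of the
variables. Complexity estimates for polynomial system solving rest on the
conjecture that random systems have this property.

We disprove the conjecture for square systems over every finite field that
is not a prime field. Over $\F_4$, for each $d\ge2$ and all large $n$, no
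system of $n$ equations of degree $d$ in $n$ variables is semi-regular. For
quadrics, $n\ge 4000$ suffices. Over any other non-prime field the same
holds once $d$ is large.

Over $\F_2$, we show that for $\alpha<\sqrt2-1$ and large $n$ there is no
semi-regular system of at most $\alpha n$ quadrics.
\end{abstract}

\section{Introduction}

Let $k$ be a field of characteristic $p>0$, let $q$ be a power of $p$, and
let $f_1,\dots,f_m\in S=k[x_1,\dots,x_n]$, $m\ge1$, be forms of degrees
$2\le d_1\le\dots\le d_m$. Put
\[ B_q=S/(x_1^q,\dots,x_n^q)\,,\qquad A_q=B_q/(f_1,\dots,f_m)\,,\qquad
   \sigma=d_1+\dots+d_m\,. \]
These rings arise when a system of equations with leading forms $f_i$ is to
be solved over $\F_q$, since $x_i^q$ is the leading form of the field
equation $x_i^q-x_i$. Every $f_i^q$ vanishes in $B_q$. If this and
commutativity were the only sources of relations, the Hilbert series of $A_q$
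would be
\[ T_q(t)=\Big(\frac{1-t^q}{1-t}\Big)^n\;
   \prod_{i=1}^m\frac{1-t^{d_i}}{1-t^{qd_i}}\quad. \]
The sequence $f_1,\dots,f_m$ is called {\em semi-regular at\/} $q$, or
semi-regular over $\F_q$ when $k=\F_q$, if the Hilbert series of $A_q$ is
$T_q$ cut off just before its first nonpositive coefficient.

The notion is due to M.~Bardet, J.-C.~Faug\`ere and B.~Salvy \cite{BFS} for
$q=2$. The series for general $q$ goes back to B.-Y.~Yang and J.-M.~Chen
\cite{YC}; see also \cite{CFR}, \cite{HPS}. The {\em semi-regularity
conjecture\/} asserts that a random sequence is semi-regular with high
probability. It underlies the standard cost estimates for Gr\"obner basis
and XL algorithms over small fields \cite{BFSY}, \cite{BMSV}, \cite{BY},
where $m$ is proportional to $n$ and the basic case is $m=n$.

T.~Hodges, S.~Molina and J.~Schlather \cite{HMS} showed for $q=2$ that some
restriction on the parameters is needed: a fixed number of forms of fixed
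degrees cannot be semi-regular when $n$ is large. They retain the conjecture
for $m/n$ above some constant, and single out the case of $n$ quadrics as
open. We know of no earlier obstruction, for any $q$, that applies when $m$
grows in proportion to $n$. The following list collects their result and
ours.

\begin{theorem}\label{th:list}
In each of the following cases, no sequence $f_1,\dots,f_m$ is semi-regular
at $q$.
\begin{description}
\item[(1) (Hodges, Molina, Schlather \cite{HMS})]
$q=2$, the numbers $m$ and $d_i$ are fixed, and $n$ is large.
\item[(2) (Thm.~\ref{th:four} below)]
$q=4$, $m=n$, all degrees equal $d\ge2$, and $n\ge n_0(d)$. One can take
$n_0(2)=4000$. For quadrics and large $n$, every $m\le\frac65n$ is excluded.
\item[(3) (Thm.~\ref{th:large} below)]
$q$ is not prime, $m\le Cn$, $d_1\ge d_0(q,C)$, and $n>2qd_1$. Here $C>0$ is
arbitrary.
\item[(4) (Thm.~\ref{th:fano} below)]
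$q$ is not prime and $\sigma\le n-4$.
\item[(5) (Cor.~\ref{cor:half} below)]
$q$ is arbitrary and $\sigma+d_1\le n/2$.
\item[(6) (Thm.~\ref{th:two} below)]
$q=2$, all degrees equal $2$, $m\le\alpha n$ with $\alpha<\sqrt2-1$, and
$n\ge n_1(\alpha)$.
\end{description}
\end{theorem}

By (2) and (3), the conjecture fails for square systems over every non-prime
finite field: the probability that it predicts to be near $1$ is exactly
$0$. The reason is that the Frobenius map turns an unexpected relation in
$B_p$ into an unexpected relation in $B_q$, of $q/p$ times the degree, and
the series $T_q$ takes no account of these. For example, $n$ quadrics always
have an unexpected relation in $B_4$ in degree at most $0.18\,n$ when $n$ is
large, whereas $T_4$ allows none below $0.2\,n$.

Square systems over prime fields are not covered. In particular, the case of
$n$ quadrics over $\F_2$ remains open.

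\section{First Fall Degree and Degree of Regularity}

All invariants below are unchanged by extension of $k$, so we take $k$
algebraically closed. The degrees $d_i$ are part of the data, and an $f_i$
may vanish in $B_q$. We write $H_M(t)$ for the Hilbert series of a graded
module $M$, and $N=(q-1)n$ for the socle degree of $B_q$.

The {\em degree of regularity\/} of the sequence at $q$ is
\[ D(q)=\min\{j:(A_q)_j=0\}\quad. \]
A syzygy of $f_1,\dots,f_m$ over $B_q$ is {\em trivial\/} if it lies in the
submodule generated by the $f_ie_j-f_je_i$ and the $f_i^{q-1}e_i$, where
$e_i$ is a basis vector of degree $d_i$. The {\em first fall degree\/} $s(q)$
is the least degree of a nontrivial homogeneous syzygy; see \cite{CG}.

It is convenient to regard $B_q$ as a graded module over
\[ E_q=k[y_1,\dots,y_m]/(y_1^q,\dots,y_m^q)\,,\qquad \deg y_i=d_i\,, \]
with $y_i$ acting as $f_i$. The syzygies of the $y_i$ over $E_q$ are
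generated by the $y_ie_j-y_je_i$ and the $y_i^{q-1}e_i$. Hence
$\Tor_1^{E_q}(B_q,k)$ is the module of syzygies of the $f_i$ modulo the
trivial ones.

For a finite graded module $M$ over a connected graded algebra $E$, let
$s_E(M)$ be the initial degree of $\Tor_1^E(M,k)$, so that
$s(q)=s_{E_q}(B_q)$. One has $s_E(M)\ge j$ iff $M$ is the quotient of a graded
free module by a submodule that is zero in degrees below $j$. This property
survives restriction to a graded subalgebra $E'\subset E$ over which $E$ is
free. For such an $E'$, and any graded $E'$-direct summand $M'$ of $M$, we
therefore have
\begin{equation}\label{eq:res}
 s_E(M)\le s_{E'}(M)\le s_{E'}(M')\quad.
\end{equation}
In particular, the first fall degree of a sequence is at most that of any
subsequence.

\begin{lemma}\label{lem:basic}
Write $T_q=\sum\tau_jt^j$. Then $T_q$ is not a polynomial, $s=s(q)$ is finite,
and
\[ \dim (A_q)_j=\tau_j\quad\text{for } j<s\,,\qquad \dim(A_q)_s>\tau_s\,. \]
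The sequence is semi-regular at $q$ iff $s(q)\ge D(q)$. In particular, it is
not semi-regular if $\tau_s\ge0$.
\end{lemma}

\pf
We have $T_q=H_{B_q}/H_{E_q}$. A complex root of unity of order $qd_1$ is a
zero of $H_{E_q}$ and not of $H_{B_q}$, so $T_q$ has a pole. The minimal free
cover of $B_q$ over $E_q$ gives an exact sequence
\begin{equation}\label{eq:cover}
 0\longrightarrow Z\longrightarrow A_q\otimes_kE_q\longrightarrow B_q
 \longrightarrow0\quad,
\end{equation}
so $H_{A_q}=T_q+H_Z/H_{E_q}$. As $H_{A_q}$ is a polynomial, $Z\ne0$. The
initial degree of $Z$ is $s$, which gives the two formulas.

If $s\ge D(q)$, then $\tau_j=\dim(A_q)_j>0$ for $j<D(q)$ and
$\tau_{D(q)}\le0$, so the sequence is semi-regular. If $s<D(q)$, then
$\dim(A_q)_s$ is neither $0$ nor $\tau_s$, so it is not. Finally,
$\tau_s\ge0$ forces $(A_q)_s\ne0$, that is, $s<D(q)$.
\eop

Thus we must bound $s(q)$ from above and $D(q)$ from below. The first such
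bounds come from the self-duality $\Hom_k(B_q,k)\cong B_q(N)$. As in
\cite[Lemma~1]{BC}, it identifies the annihilator of $(f_1,\dots,f_m)$ in
$B_q$ with $\Hom_k(A_q,k)(-N)$. Hence
\begin{equation}\label{eq:dual}
 \min\{\deg g:\ 0\ne g\in B_q\text{ homogeneous},\ f_ig=0\text{ for all }i\}
 =N-D(q)+1\,.
\end{equation}
Part (i) of the next theorem is, up to the constant term, due to Hodges,
C.~Petit and Schlather \cite{HPS}.

\begin{theorem}\label{th:bounds}
For every sequence and every $q$,
\begin{description}
\item[{\rm(i)}]\quad $s(q)\le\frac12\big((q-1)n+qd_1\big)$\,,
\item[{\rm(ii)}]\quad $D(q)\ge(q-1)(n-\sigma)+1$\,,
\item[{\rm(iii)}]\quad $s(q)\le D(q)+1$, provided $\sigma<n$.
\end{description}
\end{theorem}

\pf
(i) By (\ref{eq:res}) we may assume $m=1$. Then $B_q$ is a direct sum of
graded cyclic modules over $k[y_1]/(y_1^q)$. By Lemma~\ref{lem:basic} one of
them has length $l<q$. If it is generated in degree $a$, self-duality
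provides a summand of the same length generated in degree $N-a-(l-1)d_1$.
We may therefore assume $2a\le N-(l-1)d_1$. The summand has its relation in
degree $a+ld_1\le\frac12(N+qd_1)$.

(ii) Choose a nonzero product $g=f_1^{a_1}\cdots f_m^{a_m}$ in $B_q$ with
$\sum a_i$ maximal. Every $f_i$ annihilates $g$, and all $a_i\le q-1$. So
$\deg g\le(q-1)\sigma$, and (\ref{eq:dual}) applies.

(iii) Put $D=D(q)$. If $d_1>D$, then $(B_q)_D=0$, so $D>N\ge n>d_1$, which is
absurd. Discarding the $f_i$ of degree greater than $D$ thus leaves a
nonempty sequence. It does not change $A_q$ and does not decrease $s(q)$. So
assume all $d_i\le D$. By (ii), $q\le D$ as well.

The syzygies over $S$ of $x_1^q,\dots,x_n^q,f_1,\dots,f_m$ are generated in
the degrees of these elements and in the degrees that occur in
$\Tor_2^S(A_q,k)$. The Koszul complex on the variables shows that the latter
are at most $D+1$. Hence the syzygies of the $f_i$ over $B_q$ are generated
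in degrees at most $D+1$. Since $s(q)$ is finite, one of the generators is
nontrivial.
\eop

\begin{corollary}\label{cor:half}
If $\sigma+d_1\le n/2$, no sequence is semi-regular at any $q$.
\end{corollary}

\pf
Since $q\le2(q-1)$, we have
$s(q)\le(q-1)(\frac n2+d_1)\le(q-1)(n-\sigma)<D(q)$.
\eop

\section{Fields That Are Not Prime}

In this section $q=Qp$ with $Q>1$. We compare the invariants at $q$ with
those of the same forms at $p$. The comparison rests on the freeness of a
polynomial ring over its Frobenius image, the simplest case of the theorem of
E.~Kunz \cite{K}.

\begin{theorem}\label{th:frob}
For every sequence,
\begin{eqnarray}
 s(q)&\le&Q\,s(p)\quad,\label{eq:sfrob}\\
 D(q)-1&\ge&Q\,(D(p)-1)+(Q-1)(n-\sigma)\quad.\label{eq:Dfrob}
\end{eqnarray}
\end{theorem}

\pf
Let $B'\subset B_q$ be the subalgebra generated by the $x_i^Q$, and
$E'\subset E_q$ the one generated by the $y_i^Q$. The monomials with all
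exponents below $Q$ form a basis of $B_q$ over $B'$, and likewise of $E_q$
over $E'$. Since $f_i^Q\in B'$, the algebra $E'$ acts on $B_q$ through $B'$.
So $B'$ is an $E'$-direct summand of $B_q$, and $s(q)\le s_{E'}(B')$ by
(\ref{eq:res}).

As $k$ is perfect, raising to the $Q$-th power gives ring isomorphisms
$B_p\to B'$ and $E_p\to E'$. They respect the module structures and multiply
degrees by $Q$. Therefore $s_{E'}(B')=Q\,s(p)$, which proves
(\ref{eq:sfrob}).

By (\ref{eq:dual}) there is a nonzero $u\in B_p$ of degree $(p-1)n-D(p)+1$
that is annihilated by all $f_i$. Then $u^Q\in B'$ is nonzero and annihilated
by all $f_i^Q$. Choose a nonzero product $g=u^Qf_1^{a_1}\cdots f_m^{a_m}$ in
$B_q$ with $\sum a_i$ maximal. All $a_i\le Q-1$, and every $f_i$ annihilates
$g$. Applying (\ref{eq:dual}) at $q$ gives
\[ (q-1)n-D(q)+1\le Q\big((p-1)n-D(p)+1\big)+(Q-1)\sigma\quad, \]
which is (\ref{eq:Dfrob}).
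\eop

\begin{theorem}\label{th:fano}
If $q$ is not prime and $\sigma\le n-4$, no sequence is semi-regular at $q$.
\end{theorem}

\pf
By Theorem~\ref{th:frob} and Theorem~\ref{th:bounds}\,(iii),
\[ D(q)\ \ge\ QD(p)+3(Q-1)\ >\ Q(D(p)+1)\ \ge\ Q\,s(p)\ \ge\ s(q)\,. \]
Now use Lemma~\ref{lem:basic}.
\eop

For forms of large degree, the two invariants are far apart however
overdetermined the system is.

\begin{theorem}\label{th:large}
Let $q=Qp$ with $Q>1$, and let $C,\varepsilon>0$. There is a $d_0$ such that
every sequence with $m\le Cn$ and $d_1\ge d_0$ satisfies
\[ s(q)\le\frac{q-Q}2\,n+\frac{qd_1}2\quad,\qquad
   D(q)\ge\Big(\frac{q-1}2-\varepsilon\Big)n\quad. \]
In particular, with the $d_0$ that belongs to $\varepsilon=\frac14$, no such
sequence is semi-regular at $q$ when $n>2qd_1$.
\end{theorem}

\pf
The first inequality combines (\ref{eq:sfrob}) with
Theorem~\ref{th:bounds}\,(i) at $p$.

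For the second, put $\beta(t)=1+t+\dots+t^{q-1}$ and let $0<u<t<1$. By
(\ref{eq:cover}), and because $H_{E_q}(t)\le(1-t^{d_0})^{-Cn}$,
\[ \beta(t)^n(1-t^{d_0})^{Cn}\le H_{A_q}(t)\le(t/u)^{D(q)}H_{A_q}(u)
   \le(t/u)^{D(q)}\beta(u)^n\quad. \]
Taking logarithms,
\[ \frac{D(q)}n\ \ge\ \frac{\log\beta(t)-\log\beta(u)}{\log t-\log u}
   +\frac{C\log(1-t^{d_0})}{\log t-\log u}\quad. \]
The first quotient tends to $\beta'(1)/\beta(1)=(q-1)/2$ as $u,t\to1$. Fix
$u<t$ for which it exceeds $(q-1)/2-\varepsilon$. The second quotient then
tends to $0$ as $d_0\to\infty$.

For $\varepsilon=\frac14$ the two bounds give
$D(q)-s(q)\ge\frac n4-\frac{qd_1}2$.
\eop

\section{Square Systems over $\F_4$}

For $q=4$ no restriction on the degree is needed.

\begin{theorem}\label{th:four}
Let $q=4$.
\begin{description}
\item[{\rm(i)}] For each $d\ge2$ and all sufficiently large $n$, no sequence
of $n$ forms of degree $d$ is semi-regular.
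\item[{\rm(ii)}] For all sufficiently large $n$, no sequence of at most
$\frac65n$ quadrics is semi-regular.
\item[{\rm(iii)}] For $n\ge4000$, no sequence of $n$ quadrics is
semi-regular.
\end{description}
\end{theorem}

From now on $p=2$ and all degrees equal $d$. We write
\[ T_2(t)=\frac{(1+t)^n}{(1+t^d)^m}=\sum a_jt^j\,,\qquad
   T_4(t)=T_2(t)\,T_2(t^2)=\sum b_jt^j\,, \]
with $a_j=b_j=0$ for $j<0$, and we put
\[ \varphi_c(t)=\frac t{1+t}-\frac{cd\,t^d}{1+t^d}\,,\qquad
   \psi_c(t)=\varphi_c(t)+2\varphi_c(t^2)\,. \]
For $c=m/n$ one has $tT_2'=n\varphi_cT_2$ and $tT_4'=n\psi_cT_4$. By
(\ref{eq:sfrob}) and Lemma~\ref{lem:basic}, a sequence fails to be
semi-regular at $4$ as soon as
\begin{equation}\label{eq:crit}
 b_j>0\quad\text{for all}\quad 0\le j\le2s(2)\quad.
\end{equation}
Section 4.1 bounds $s(2)$, section 4.2 gives a range in which the $b_j$ are
positive, and section 4.3 compares the two. Section 4.4 proves (iii) by a
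direct calculation that is independent of these estimates.

\subsection{An Upper Bound for $s(2)$}

Assume $cd\ge1$ and let $\delta(c)=\sup_{t>0}\varphi_c(t)$. For $t\ge1$ we have
$\varphi_c(t)\le0$. For $t=e^{-2v}<1$, the function
\begin{equation}\label{eq:der}
 t\varphi_c'(t)=\frac t{(1+t)^2}-\frac{cd^2\,t^d}{(1+t^d)^2}
\end{equation}
has the sign of $(\cosh dv/\cosh v)^2-cd^2$, which increases with $v$. So
$\varphi_c$ has exactly one critical point $t_0$ in $(0,1)$, and
$\delta(c)=\varphi_c(t_0)>0$.

The number $\delta(c)$ is the asymptotic value of $D(2)/n$ for semi-regular
sequences found in \cite{BFS}, \cite{BFSY}. We need it as a bound for
arbitrary sequences.

\begin{lemma}\label{lem:upper}
If $n\to\infty$ and $m/n\to c$ with $cd\ge1$, then
$\limsup s(2)/n\le\delta(c)$ for any choice of the forms.
\end{lemma}

\pf
Fix $\kappa>\delta(c)$. The polynomial $(1+t)(1+t^d)(\kappa-\varphi_c(t))$ has
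degree $d+1$ and is positive on $[0,\infty)$. By a theorem of Poincar\'e and
P\'olya \cite[\S2.24]{HLP}, a real polynomial that is positive on
$[0,\infty)$ has only positive coefficients after multiplication by a
suitable power of $1+t$. So there is a $W=(1+t)^L(1+t^d)$, $L\ge1$, such that
all $L+d+1$ coefficients of $(\kappa-\varphi_c)W$ are positive.

Denote coefficients by subscripts. The coefficient of $t^j$ in
$W\cdot tT_2'=n\varphi_{m/n}W\cdot T_2$ yields
\begin{equation}\label{eq:W}
 \sum_{i=0}^{L+d}\Big(\frac{j-i}n\,W_i-(\varphi_{m/n}W)_i\Big)\,a_{j-i}=0\quad.
\end{equation}
Take $j=\lfloor\kappa n\rfloor$. The brackets tend to the coefficients of
$(\kappa-\varphi_c)W$, so they are positive for large $n$.

Suppose $s(2)>j$. Then $a_i\ge0$ for $i\le j$ by Lemma~\ref{lem:basic}, and
(\ref{eq:W}) forces $a_{j-L-d}=\dots=a_j=0$. But (\ref{eq:W}) holds for every
$j$, and its bracket for $i=0$ is $j/n$. Hence all later $a_i$ vanish too and
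$T_2$ is a polynomial, contrary to Lemma~\ref{lem:basic}.
\eop

\subsection{Positive Coefficients of $T_4$}

For $|z|<1$ we have $T_4=\exp(nF_c)$, where $c=m/n$ and
\[ F_c(z)=\log(1+z)+\log(1+z^2)-c\log(1+z^d)-c\log(1+z^{2d})\quad. \]
The next lemma is the standard saddle point argument, used for such series in
\cite{BFSY}, in a form that covers all coefficients up to a given one.

\begin{lemma}\label{lem:pos}
Fix $d$, $C$, $\eta>0$ and $0<\rho<1$. Suppose that $c=m/n\le C$ and
\begin{equation}\label{eq:max}
 F_c(r)-\operatorname{Re}F_c(re^{i\theta})\ge\eta\,r(1-\cos\theta)
 \qquad\text{for } 0<r\le\rho,\ \theta\in\mathbb R\,.
\end{equation}
If $n$ is large in terms of $d,C,\eta,\rho$, then $b_j>0$ for
$0\le j\le n\psi_c(\rho)$.
\end{lemma}

\pf
All constants below depend only on $d,C,\eta,\rho$. Let $j\ge1$ and choose
$r\in(0,\rho]$ with $n\psi_c(r)=j$. Put
$G(\theta)=F_c(re^{i\theta})-F_c(r)-i\theta\psi_c(r)$. Cauchy's formula reads
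\[ \frac{b_jr^j}{T_4(r)}=\frac1{2\pi}\int_{-\pi}^{\pi}e^{nG(\theta)}\,d\theta
   \quad. \]
The first three derivatives of $F_c$ are uniformly bounded on $|z|\le\rho$.
Hence $j=O(nr)$ and
\[ G(\theta)=-\tfrac12rv\theta^2+O(r|\theta|^3)\,,\qquad v=\psi_c'(r)=O(1)\,. \]
By (\ref{eq:max}), $v\ge\eta$ and
$\operatorname{Re}G(\theta)\le-2\eta r\theta^2/\pi^2$ on $[-\pi,\pi]$.
Substituting $\theta=x/\sqrt{nr}$ and using dominated convergence, we get
\[ \sqrt{nr}\int_{-\pi}^{\pi}e^{nG(\theta)}\,d\theta=\sqrt{2\pi/v}+o(1) \]
uniformly as $nr\to\infty$. So there is a constant $j_0$ such that $b_j>0$ for
$j_0\le j\le n\psi_c(\rho)$. For $j<j_0$ we have $b_j=n^j/j!+O(n^{j-1})$,
because $F_c(z)=z+O(z^2)$. This is positive for large $n$.
\eop

To verify (\ref{eq:max}), put $u_l=1-\cos l\theta$, so that
$u_{hl}\le h^2u_l$ for integers $h,l\ge1$. For $0<w<1$ we have
$|1+we^{il\theta}|^2=(1+w)^2-2wu_l$, and the inequalities
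$1-1/x\le\log x\le x-1$ give
\begin{equation}\label{eq:log}
 \frac{w\,u_l}{(1+w)^2}\ \le\ \log(1+w)-\log|1+we^{il\theta}|\ \le\
 \frac{w\,u_l}{(1-w)^2}\quad.
\end{equation}

\subsection{Comparison of the Two Ranges}

\noindent{\it Proof of Theorem~\ref{th:four}\,(ii):\quad}
Suppose that semi-regular sequences of $m\le\frac65n$ quadrics exist for
infinitely many $n$. By Theorem~\ref{th:fano} they have $2m\ge n-3$, so we may
assume $m/n\to c\in[\frac12,\frac65]$. In view of (\ref{eq:crit}) and
Lemmas~\ref{lem:upper} and~\ref{lem:pos}, it suffices to find a $\rho$ such
that (\ref{eq:max}) holds uniformly near $c$ and
\begin{equation}\label{eq:goal}
 \psi_c(\rho)>2\delta(c)\quad.
\end{equation}
We take $\rho=0.32$ if $c\le1$ and $\rho=0.25$ if $c>1$.

By (\ref{eq:log}), the left side of (\ref{eq:max}) is at least $ru_1$ times
\[ \frac1{(1+r)^2}-\frac{4\max(c-1,0)\,r}{(1-r^2)^2}
   -\frac{16c\,r^3}{(1-r^4)^2}\quad. \]
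This expression is continuous and decreases in $r$ and in $c$. It exceeds
$0.03$ at $(r,c)=(0.32,1)$ and exceeds $0.1$ at $(0.25,\frac65)$. This
proves (\ref{eq:max}).

For $d=2$, the vanishing of (\ref{eq:der}) means $x^2=4c(x+2)$ for $x=t+1/t$.
Substituting in $\varphi_c$ gives
\begin{equation}\label{eq:delta}
 \delta(c)=\frac12-c+\frac{(x-2)^{3/2}}{4(x+2)^{1/2}}\,,\qquad
 x=2c+2\sqrt{c^2+2c}\,.
\end{equation}
We obtain the following values.
\[ \begin{array}{|c|c|c|c|}\hline
 c&\rho&2\delta(c)\ \text{is less than}&\psi_c(\rho)\ \text{is greater than}\\ \hline
 1/2&0.32&0.301&0.314\\
 1&0.32&0.180&0.200\\ \hline
 1&0.25&0.180&0.184\\
 6/5&0.25&0.1562&0.1577\\ \hline
\end{array} \]
As a supremum of affine functions, $\delta$ is convex in $c$, while
$\psi_c(\rho)$ is affine in $c$. So (\ref{eq:goal}) holds throughout both
intervals.
\eop

\noindent{\it Proof of Theorem~\ref{th:four}\,(i):\quad}
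By (ii) we may assume $d\ge3$. We verify (\ref{eq:max}) and (\ref{eq:goal})
for $c=1$ and $\rho=(3d^2)^{-1/d}$. Note that $\rho\ge\frac13$ and
$\rho^d\le\frac1{27}$. Put
\[ \mu_1=\frac r{(1+r)^2}\,,\quad \mu_2=\frac{r^2}{(1+r^2)^2}\,,\quad
   \lambda=\frac{r^d}{(1-r^d)^2}+\frac{4r^{2d}}{(1-r^{2d})^2}\,. \]
By (\ref{eq:log}), the left side of (\ref{eq:max}) is at least
$\mu_1u_1+\mu_2u_2-\lambda u_d$. Moreover
\[ u_d\le u_1+\tfrac14(d^2-1)u_2\quad. \]
For even $d$ this follows from $u_d\le\frac14d^2u_2$ and $u_2\le4u_1$. For odd
$d$ it follows from
$u_d-u_1=2\sin(\frac{d+1}2\theta)\sin(\frac{d-1}2\theta)$. Since
$0\le u_2\le4u_1$, we conclude that
\[ \mu_1u_1+\mu_2u_2-\lambda u_d\ \ge\
   u_1\min(\mu_1-\lambda,\ \mu_1+4\mu_2-d^2\lambda)\quad. \]
At $r=\rho$ we have $d^2\lambda<0.41$, $\mu_1\ge\frac3{16}$ and
$\mu_1+4\mu_2>0.54$. Thus $\lambda\le\frac45\mu_1$ and
$d^2\lambda\le\frac45(\mu_1+4\mu_2)$. Both inequalities persist for $r<\rho$,
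because $\lambda/r^2$ increases with $r$ while $\mu_1/r^2$ and $\mu_2/r^2$
decrease. The minimum above is therefore at least $\mu_1/5\ge r/20$, which
proves (\ref{eq:max}).

We turn to (\ref{eq:goal}). The choice of $\rho$ gives
\begin{equation}\label{eq:psi}
 \psi_1(\rho)\ge\frac\rho{1+\rho}+\frac{2\rho^2}{1+\rho^2}
 -\frac1{3d}-\frac2{9d^3}\quad.
\end{equation}
Since (\ref{eq:der}) vanishes at $t_0$, we have $\delta(1)\le h(t_0)$ for the
increasing function
\[ h(t)=\frac t{1+t}-\frac t{d(1+t)^2}\quad. \]
Hence $\delta(1)\le h(t_1)$ for any $t_1\in(0,1)$ at which (\ref{eq:der}) is
negative.

For $d=3$ we can take $t_1=0.27$, and $2h(t_1)<0.32<\psi_1(\rho)$. For $d=4$
we can take $t_1=\frac13$, and $2h(t_1)<0.41<\psi_1(\rho)$. For $d\ge5$ we
take $t_1=\rho$, which is allowed because
$d^2\rho^d/(1+\rho^d)^2>\frac14$. By (\ref{eq:psi}),
\[ \psi_1(\rho)-2h(\rho)\ \ge\
   \Big(\frac{2\rho^2}{1+\rho^2}-\frac\rho{1+\rho}\Big)
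   +\frac1d\Big(\frac{2\rho}{(1+\rho)^2}-\frac13-\frac2{9d^2}\Big)\,. \]
The first bracket is nonnegative, because $\rho\ge\sqrt2-1$ for $d\ge5$. The
second is at least $\frac38-\frac13-\frac2{225}>0$.
\eop

\subsection{An Explicit Bound for Quadrics}

Let $d=2$ and $K=n-2m$. The differential equation of $T_2$ amounts to
\begin{equation}\label{eq:rec}
 (j+1)a_{j+1}-(n-j)a_j+(2m+j-1)a_{j-1}-(K+2-j)a_{j-2}=0\quad.
\end{equation}

\noindent{\it Proof of Theorem~\ref{th:four}\,(iii):\quad}
For $m=n$ we have $T_4=(1+t)^n/(1+t^4)^n$, whence
\[ (j+1)b_{j+1}=(n-j)b_j-(4n+j-3)b_{j-3}-(3n+j-4)b_{j-4}\quad. \]
If $b_i\ge3b_{i-1}$ for all $i\le j$, and $j+1\le n/5$, then
\[ (j+1)b_{j+1}\ \ge\ \Big(n-j-\frac{4n+j}{27}-\frac{3n+j}{81}\Big)b_j
   \ =\ \frac{66n-85j}{81}\,b_j\ \ge\ 3(j+1)b_j\,. \]
By induction, $b_j>0$ for $0\le j\le n/5$.

Next put $J=\lceil2n/21\rceil+1$. We claim that $s(2)\le J+17$. Otherwise
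$a_j=\dim(A_2)_j$ for $j\le J+17$. If $a_j=0$ for some $0\le j\le J+15$, then
also $a_{j+1}=a_{j+2}=0$, and (\ref{eq:rec}) makes $T_2$ a polynomial. So
$a_j>0$ for $0\le j\le J+15$. For $J\le j\le J+14$, multiplying (\ref{eq:rec})
by $21/(2n)$ now gives
\[ a_{j+1}-9.5\,a_j+22\,a_{j-1}+10.5\,a_{j-2}\le0\quad. \]
The positive numbers $g_j=a_j+0.4\,a_{j-1}$ therefore satisfy
\[ g_{j+1}-10g_j+26g_{j-1}=a_{j+1}-9.6\,a_j+22\,a_{j-1}+10.4\,a_{j-2}\le0\,. \]
The numbers $w_l=\operatorname{Im}(5+\sqrt{-1})^l$ satisfy
$w_{l+1}-10w_l+26w_{l-1}=0$. Since $\pi/16<\arctan\frac15<\pi/15$, we have
$w_1,\dots,w_{15}>0>w_{16}$. As $x\mapsto10-26/x$ is increasing for $x>0$,
induction gives $g_{J+l}/g_{J+l-1}\le w_{l+1}/w_l$ for $1\le l\le15$. For
$l=15$ this contradicts the positivity of the $g_j$, and the claim follows.

Thus $2s(2)<\frac4{21}n+38\le\frac n5$ for $n\ge4000$, and (\ref{eq:crit})
holds.
\eop

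\noindent{\it Remark 1.\quad}
By Lemma~\ref{lem:basic}, the Hilbert function of $A_4$ is strictly larger
than predicted in degree $s(4)$. For $n$ quadrics and large $n$, this degree
lies at least $0.02\,n$ below the predicted degree of regularity. We do not
know whether $D(4)/n$ for a random square system nevertheless tends to the
predicted limit.

\section{Quadrics over $\F_2$}

Corollary~\ref{cor:half} excludes semi-regular sequences of quadrics up to
$m\approx n/4$. For $q=2$, Theorem~\ref{th:bounds}\,(ii) reaches further, once
it is combined with the recurrence (\ref{eq:rec}).

\begin{theorem}\label{th:two}
Let $\alpha<\sqrt2-1$. For all sufficiently large $n$, no sequence of at most
$\alpha n$ quadrics is semi-regular at $2$.
\end{theorem}

\pf
Suppose that such sequences exist for infinitely many $n$. With $K=n-2m$,
Lemma~\ref{lem:basic} and Theorem~\ref{th:bounds}\,(ii) give
\begin{equation}\label{eq:K}
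 s(2)\ge D(2)\ge K+1\,,\qquad\text{hence}\qquad a_0,\dots,a_K>0\,.
\end{equation}
By Corollary~\ref{cor:half} we may assume $m\ge22$. One of the following two
cases occurs infinitely often.

{\it Case 1:\quad $4m\le n+3$.}\quad
As in \cite{DH}, we bound the first fall degree through a quadric of small
rank. The degree $2$ part of $B_2$ is $\bigwedge^2k^n$. Its elements of rank at
most $2l$ form a closed cone of codimension $\binom{n-2l}2$. For
$n-2l\in\{6,7\}$ this codimension is at most $21<m$, so some nontrivial linear
combination of the $f_i$ has rank at most $n-6$.

Linear changes of the $x_i$ and of the $y_i$ preserve $B_2$ and $E_2$. We may
thus assume that $f_1$ lies in the subalgebra generated by
$x_1,\dots,x_{n-6}$. This subalgebra is a direct summand of $B_2$ over
$k[y_1]/(y_1^2)$. By (\ref{eq:res}) and Theorem~\ref{th:bounds}\,(i),
\[ s(2)\le\frac{n-2}2<\frac{n-1}2\le K+1\quad, \]
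contrary to (\ref{eq:K}).

{\it Case 2:\quad $4m\ge n+4$.}\quad
For a sequence $z=(z_j)$ put $\Delta z_j=z_j-z_{j-1}$. The recurrence
(\ref{eq:rec}) for $z$ is equivalent to
\begin{eqnarray*}
 (j+1)\Delta^2z_{j+1}&=&(K+2-j)\Delta^2z_j+2(m-j-2)\Delta z_j\\
   &&{}+2(K+1-2j)z_{j-1}\quad.
\end{eqnarray*}
For $0\le j\le K/2$ all coefficients are nonnegative, since $m-2\ge K/2$. Say
that $z$ {\em rises at\/} $j$ if $z_{j-1}\ge0$, $\Delta z_j>0$ and
$\Delta^2z_j\ge0$. A solution that rises at some $j$ with $0\le j\le K/2$ then
rises at $j+1$. The solution $a$ rises at $0$, so
\begin{equation}\label{eq:up}
 a_j>a_{j-1}\quad\text{for}\quad0\le j\le\lfloor K/2\rfloor+1\quad.
\end{equation}

Replacing $j$ by $K+1-j$ in (\ref{eq:rec}) shows that the reversed sequence
$z_j=a_{K-j}$ is a solution as well. We show that it, too, rises at a bounded
index. Pass to a subsequence with $m/n\to c\in[\frac14,\alpha]$. Because
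$c^2+2c-1<0$, the recurrence
\begin{equation}\label{eq:lim}
 \xi_j=2c\,\xi_{j-1}-(1-2c)\,\xi_{j-2}
\end{equation}
has nonreal characteristic roots. So there is an $L\ge3$ such that every
nonzero real solution has a negative term among $\xi_0,\dots,\xi_{L-1}$.

By (\ref{eq:K}), $z_0,\dots,z_L$ are positive for large $n$. Let
$(\xi_0,\dots,\xi_L)$ be any limit point of
$(z_0,\dots,z_L)/\max_{0\le i\le L}z_i$ as $n\to\infty$. Dividing the
recurrence (\ref{eq:rec}) for $z$ by $n$, we see that (\ref{eq:lim}) holds for
$2\le j\le L-1$. As all $\xi_j\ge0$, this forces $\xi_0=\dots=\xi_{L-1}=0$ and
$\xi_L=1$. Hence $z_L>2z_{L-1}$ for large $n$, and $z$ rises at $L$.

For large $n$ we have $L\le K/2$, so $z$ also rises at $\lfloor K/2\rfloor+1$.
This says that $a_{\lceil K/2\rceil-1}>a_{\lceil K/2\rceil}$, contrary to
(\ref{eq:up}).
\eop

\noindent{\it Remark 2.\quad}
The ratio $c=\sqrt2-1$ is where the right side of (\ref{eq:delta}) meets the
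lower bound $1-2c$ for $D(2)/n$ from Theorem~\ref{th:bounds}\,(ii). Below this
ratio, the predicted degree of regularity is itself too small. At $c=0.4$, for
instance, the formula gives less than $0.18\,n$, whereas every system has
$D(2)>0.2\,n$.

\end{document}
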